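\documentclass[a4paper,reprint,aps,prl,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Mp}{M_{\text{Pl}}}
\newcommand{\bm}{\beta_m}
\newcommand{\loc}{\psi_{\text{loc}}}
\newcommand{\capa}{\operatorname{Cap}}

\begin{document}

\title{Bounds on screened dark energy from weighing the Earth and the Moon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We constrain screened dark energy with existing Earth--Moon tracking results. A chameleon pulls on spacecraft but hardly on planets, so the lunar mass measured by an orbiter exceeds the mass that drives the Earth's monthly reflex motion. Comparing GRAIL and LAGEOS with planetary ranging, we find $\bm\phi_0/\Mp<4\times10^{-18}$ for matter couplings $10^{-3}\le\bm\le30$, where $\phi_0$ is the ambient field. This is five orders of magnitude below recent bounds from Gravity Probe B and LAGEOS-2, about 70 times below the projection for an orbital Sagnac experiment with present clocks, and $10^3\bm$ times below the lunar laser ranging limit. Two further tests account for the screening of the satellite itself and reach $\phi_0/\Mp<7\times10^{-22}$ at strong coupling. At the dark-energy scale and the reference Galactic density, the whole chameleon window $0.1\le n\le1$, $1\le\bm\le100$ is excluded. This exclusion had been projected for a Sagnac measurement at the $10^{-19}$ level.
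\end{abstract}

\maketitle

\noindent\textit{\textbf{Introduction. }}If the acceleration of the universe~\cite{Riess} involves a light scalar coupled to matter, the resulting force must be hidden from local tests. The chameleon~\cite{KW}, symmetron~\cite{HK} and dilaton~\cite{DP} mechanisms achieve this by suppressing the scalar charge of large, dense bodies. Laboratory and astronomical searches have removed much of their parameter space~\cite{BS,Fischer}, including the simplest chameleon at the dark-energy scale over a wide range of couplings~\cite{Lab}. Shallower potentials and weak couplings are harder to reach.

Feleppa, de Graaf, Brax and Lambiase~\cite{FGBL} recently approached this problem through the Parameterized Post-Newtonian (PPN) coefficients of the Earth's field. For the chameleon, their tests constrain
\begin{equation}
s\equiv\bm\psi_0\,,\qquad \psi_0\equiv\phi_0/\Mp\,,
\end{equation}
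where $\bm$ is the matter coupling and $\phi_0$ the ambient field. Gravity Probe B and LAGEOS-2 give $s\lesssim10^{-12}$. A prospective Sagnac experiment would give $s\lesssim3\times10^{-16}$ at a precision of $10^{-15}$, and would exclude their entire chameleon window at $10^{-19}$. The best Solar-System limit on $\psi_0$ known to us comes from the equivalence-principle test of Lunar Laser Ranging (LLR). It is $\psi_0<7.8\times10^{-15}$ in Ref.~\cite{ZNZ}, and becomes $4\times10^{-15}$ with newer data~\cite{HM}.

The PPN tests discard the largest effect of the scalar, a shift of the Newtonian monopole, because it is absorbed in the fitted $GM$. That small satellites should feel this shift was pointed out in Ref.~\cite{KW}, and its degeneracy with the source's mass distribution was studied in Ref.~\cite{Levy}. Morris~\cite{Morris} identified the shift with published Yukawa limits from LAGEOS. He did so at infinite range, however, where one satellite cannot separate it from $GM$. We break the degeneracy by weighing the same body with an unscreened probe and with a screened one. Comparisons of Earth and Moon masses are a classic test of finite-range Yukawa forces~\cite{FT,LiZhao}. For a chameleon the signal survives at infinite range, since it depends on the size of the probe.

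In the following, we study three observables: (i) the Moon-to-Earth mass ratio, (ii) the total Earth--Moon mass, and (iii) the pericenter advance of a screened LAGEOS-2. The last adapts to the chameleon an effect recently analyzed for quadratically coupled dark matter~\cite{BMT,BB}. We use published measurements and perform no new orbit fit. Our units have $c=\hbar=1$ and $8\pi G=\Mp^{-2}$.

\noindent\textit{\textbf{Screened scalar-tensor theories. }}For static sources and $\bm\psi\ll1$, the chameleon $\psi=\phi/\Mp$ obeys
\begin{equation}
\nabla^2\psi=8\pi G\bm\rho-J(\psi)\,,\qquad J\equiv-V'(\phi)/\Mp\,,
\label{eom}
\end{equation}
where $J$ is positive and decreasing, and diverges as $\psi\to0$. For $V=\Lambda^{4+n}/\phi^n$, the minimum at density $\rho_\infty$ is
\begin{equation}
\psi_\infty=\frac{\Lambda}{\Mp}\left(\frac{n\Mp\Lambda^3}{\bm\rho_\infty}\right)^{\frac1{n+1}}.
\label{psiinf}
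\end{equation}

Like Refs.~\cite{FGBL,ZNZ}, we assume that the ambient range $m_0^{-1}=V''(\phi_0)^{-1/2}$ is much longer than the distances probed. The potential then only keeps the field nonnegative, and $\psi$ reduces to the solution of
\begin{equation}
u\ge0\,,\qquad \nabla^2u=8\pi G\bm\rho\,\mathbf 1_{\{u>0\}}\,.
\label{obstacle}
\end{equation}
This is the classical obstacle problem~\cite{Caffarelli}. It extends the analogy between screened bodies and conductors~\cite{JSF} to partial screening. We call $K=\{u=0\}$ the screened core.

A body of mass $m$ in a local field $\loc$ has the far field $u=\loc-q/r$. Writing $q=\epsilon Gm$, two bodies attract with strength~\cite{KW,HNS}
\begin{equation}
\mathcal G_{ab}=G\left(1+\tfrac12\epsilon_a\epsilon_b\right).
\label{Gab}
\end{equation}
An unscreened body has $\epsilon=2\bm$. A thin-shelled sphere has $\epsilon=\loc/\Phi$, with $\Phi=Gm/R$. For a body of any shape,
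\begin{align}
dq/d\loc&=\capa K\,,\label{cap}\\
\epsilon&\ge\min\left(2\bm,\loc/U\right).\label{epsmin}
\end{align}
Here $\capa$ is the capacitance, normalized to equal the radius for a ball, and $U$ is the maximum of the body's own Newtonian potential. If the body contains a ball of radius $R_b$ and density at least $\rho_b$, then $K$ contains a ball of radius $R_c$, where
\begin{equation}
R_c^2=R_b^2-\frac{\loc}{4\pi G\bm\rho_b}
\label{Rc}
\end{equation}
whenever the right-hand side is positive. The Supplemental Material (SM) proves these relations and bounds the error of Eq.~\eqref{obstacle}.

\noindent\textit{\textbf{Solar-System tests. }}A spacecraft with charge $\epsilon_{\text{sc}}$ orbiting the Earth ($E$) or the Moon ($M$) measures
\begin{equation}
\mathcal M_b=GM_b(1+\delta_b)\,,\qquad\delta_b=\tfrac12\epsilon_b\epsilon_{\text{sc}}\,.
\end{equation}
For unscreened spacecraft $\delta_b\simeq s/\Phi_b$, with $\Phi_E=6.96\times10^{-10}$ and $\Phi_M=3.14\times10^{-11}$. The lunar shift is therefore 22 times the terrestrial one. Table~\ref{data} lists the data. All limits are the central value plus or minus two standard deviations, rounded outward.

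\begin{table}[t]
\caption{Input data. Gravitational parameters are in $\text{km}^3\,\text{s}^{-2}$. The starred errors are our own assignments, explained in the SM.}
\label{data}
\begin{ruledtabular}
\begin{tabular}{lll}
$\mathcal M_E$ & $398600.4356\pm0.0008$ & LAGEOS~\cite{Ries}\\
$\mathcal M_M$ & $4902.80006\pm0.00025^*$ & GRAIL~\cite{Konopliv,Lemoine}\\
$\mathcal M_{EM}$ & $403503.2365\pm0.004^*$ & LLR~\cite{Pavlov}\\
$\mu$ & $0.0123000371(4)$ & Ephemerides~\cite{PS}
\end{tabular}
\end{ruledtabular}
\end{table}

\noindent\textit{Mass ratio. }The Earth circles the Earth--Moon barycenter at about $4670$~km, and ranging to other planets measures this motion. By momentum conservation, its amplitude fixes the ratio of inertial masses $\mu=M_M/M_E$, whatever the strength of the mutual force. Hence
\begin{equation}
\Delta_R\equiv\frac{\mathcal M_M}{\mu\,\mathcal M_E}-1=\frac{\delta_M-\delta_E}{1+\delta_E}
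\simeq s\left(\frac1{\Phi_M}-\frac1{\Phi_E}\right).
\label{DR}
\end{equation}
The data give $\Delta_R=(-1.8\pm6.1)\times10^{-8}$, so we require
\begin{equation}
\Delta_R<1.1\times10^{-7}.
\label{DRlim}
\end{equation}

\noindent\textit{Total mass. }At strong coupling the low-flying GRAIL spacecraft may become screened, so we need a test that does not rely on their charge. LLR measures $\mathcal M_{EM}=\mathcal G_{EM}(M_E+M_M)$, in which both bodies are screened. To first order,
\begin{equation}
\Delta_\Sigma\equiv\frac{\mathcal M_E+\mathcal M_M}{\mathcal M_{EM}}-1
=\frac{\delta_E+\mu\delta_M}{1+\mu}-\frac{\epsilon_E\epsilon_M}2\,.
\label{DS}
\end{equation}
The data give $\Delta_\Sigma=(-0.2\pm1.0)\times10^{-8}$, so that
\begin{equation}
\Delta_\Sigma<1.9\times10^{-8}.
\label{DSlim}
\end{equation}

\noindent\textit{Pericenter advance. }Once a satellite has a screened core, Eq.~\eqref{cap} makes its charge vary with altitude. The force then acquires an inverse-cube part, which cannot be absorbed in $GM$. The resulting precession, relative to the Einstein precession, is
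\begin{equation}
\frac{\dot\omega_\phi}{\dot\omega_{\text{GR}}}=-\frac{\psi_0^2}{12\,\Phi_E^2}\,\frac{\langle\capa K\rangle}{Gm}\,,
\label{prec}
\end{equation}
where the brackets denote an orbital average with positive weight. The effect vanishes for an unscreened satellite and is absent from a test-particle PPN treatment. It is large for LAGEOS-2, whose $Gm/R$ is only $10^{-24}$.

The measured fractional deviation is $(-0.12\pm2.10)\times10^{-3}$, with a systematic error of $2.5\times10^{-2}$~\cite{LP}. We include the systematic error and require
\begin{equation}
\dot\omega_\phi/\dot\omega_{\text{GR}}>-0.052\,.
\label{preclim}
\end{equation}

\noindent\textit{\textbf{Results. }}We now apply the three tests to each screening mechanism.

\noindent\textit{Chameleon screening. }Equations~\eqref{DRlim}, \eqref{DSlim} and \eqref{preclim} give, respectively,
\begin{subequations}\label{main}
\begin{align}
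s&<4\times10^{-18}, &10^{-3}&\le\bm\le30,\label{mainA}\\
s&<\max(15,\,0.012\bm)\times10^{-18}, &30&\le\bm\le10^5,\label{mainB}\\
\psi_0&<7\times10^{-22}, &5\times10^3&\le\bm\le10^5.\label{mainC}
\end{align}
\end{subequations}
The potential enters these bounds only through the long-range assumption. For $n\lesssim1$, it suffices that $m_0^{-1}\gtrsim40$~AU in Eq.~\eqref{mainA} and $m_0^{-1}\gtrsim10^{10}$~m in the other two.

The interval excluded by Eq.~\eqref{mainA} extends at least up to $\psi_0=4\times10^{-11}\bm$. It therefore overlaps the region excluded by LLR and, for $\bm\ge1$, the region $s>3\times10^{-11}$ excluded by Cassini~\cite{Cassini}.

Equation~\eqref{mainA} is $3\times10^5$ times stronger than the best bound from existing data in Ref.~\cite{FGBL}, and about 70 times stronger than its $10^{-15}$ Sagnac projection. It improves on LLR by a factor $10^3\bm$, so the gain persists at couplings far weaker than gravity. Equation~\eqref{mainC} improves on LLR by more than six orders of magnitude.

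Following Ref.~\cite{FGBL}, we next set $\Lambda=2.4$~meV and $\rho_\infty=10^{-6}\,\text{eV}^4$. We identify $\psi_0$ with $\psi_\infty$, since the Sun lowers the field at the Earth by only $0.5\%$. In the window $0.1\le n\le1$, $1\le\bm\le100$, Eq.~\eqref{psiinf} decreases with $n$. Thus
\begin{equation}
s\ge5.7\times10^{-18}\sqrt{\bm}\,,
\label{window}
\end{equation}
with equality at $n=1$, and the range is at least $170$~AU. Equation~\eqref{window} violates Eq.~\eqref{mainA} for $\bm\le30$ and Eq.~\eqref{mainB} for $30\le\bm\le100$. Together with Cassini at the largest field values, existing data exclude the whole window. Table~\ref{nmin} shows that the exclusion also continues to smaller $\bm$.

The weakest point is the corner $n=\bm=1$, which predicts $\Delta_R=1.7\times10^{-7}$, three standard deviations above the measurement. This corner remains excluded if $\rho_\infty$ is doubled. For $\rho_\infty=10^{-24}\,\text{g\,cm}^{-3}$, our tests leave only a sliver with $n>0.97$ and $\bm<2.2$, whose edge $n=1$ is excluded in the laboratory~\cite{Lab}.

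\begin{table}[t]
\caption{Lower limits on $n$ for $\Lambda=2.4$~meV and $\rho_\infty=10^{-6}\,\text{eV}^4$, obtained by inserting Eq.~\eqref{psiinf} in each bound.}
\label{nmin}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\bm$ & $0.01$ & $0.1$ & $1$ & $10$ & $100$\\ \hline
LLR, $\psi_0<4\times10^{-15}$ & 0.76 & 0.69 & 0.62 & 0.56 & 0.49\\
Eq.~\eqref{main} & 0.88 & 0.95 & 1.03 & 1.12 & 1.11
\end{tabular}
\end{ruledtabular}
\end{table}

\noindent\textit{Symmetron and dilaton screening. }For a conformal factor $1+A_2\psi^2/2$, a small satellite has $dq/d\loc=2A_2Gm$. Substituting this for $\capa K$ in Eq.~\eqref{prec} reproduces the PPN shift $\beta-1=A_2\psi_0^2/(2\Phi_E^2)$ used in Ref.~\cite{FGBL}, which checks our formula. At very large $A_2$ the derivative saturates at the satellite's radius, as in Ref.~\cite{BMT}. In these models even a small satellite precesses, and the mass comparisons are less sensitive than LAGEOS-2. We therefore do not improve the symmetron and dilaton limits of Ref.~\cite{FGBL}.

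\noindent\textit{\textbf{Conclusions. }}The Moon has been weighed both by unscreened spacecraft and by the screened Earth. The agreement of the two results tightens the chameleon bounds of Ref.~\cite{FGBL} by five orders of magnitude and holds down to $\bm=10^{-3}$. The total Earth--Moon mass and the LAGEOS-2 pericenter carry the constraint through the onset of satellite screening without a gap in $\bm$. A $10^{-19}$ Sagnac measurement would reach a smaller $s$, but it is not needed to exclude the window for which it was proposed. Our main limit scales linearly with the error on $\Delta_R$, so a joint fit of GRAIL and recent planetary ranging is the natural next step.

\section{Supplemental Material}

\noindent\textit{\textbf{Screened scalar-tensor theories. }}Here we derive the properties of Eq.~\eqref{obstacle} used above. For bounded $\rho$ it has a unique solution with continuous gradient, and $\nabla u=0$ on $K$~\cite{Caffarelli}.

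\noindent\textit{Comparison. }Suppose $\rho_1\ge\rho_2$ everywhere, and $u_1\le u_2$ on the boundary or at infinity. On the set where $u_1>u_2$ we have $u_1>0$, so
\begin{equation}
\nabla^2(u_1-u_2)\ge8\pi G\bm(\rho_1-\rho_2)\ge0\,.
\end{equation}
By the maximum principle this set is empty. Adding matter or lowering the ambient field thus lowers $u$ and enlarges $K$.

\noindent\textit{Finite range. }Let $\psi$ solve Eq.~\eqref{eom}, and let $u$ have the same boundary values on a ball of radius $L$. Then, for every $h>0$,
\begin{equation}
0\le\psi-u\le h+J(h)L^2/6\,.
\label{sandwich}
\end{equation}
For the lower bound, note that $\nabla^2(u-\psi)=J(\psi)>0$ wherever $u>\psi$. For the upper bound, let $w=h+J(h)(L^2-r^2)/6$. Wherever $\psi>u+w$ we have $\psi>h$, so
\begin{equation}
\nabla^2(\psi-u-w)\ge J(h)-J(\psi)\ge0\,.
\end{equation}
Both sets are empty by the maximum principle.

For the power law, $J(h)=m_0^2\psi_0(\psi_0/h)^{n+1}/(n+1)$. Optimizing over $h$ gives $0\le\psi-u\le\vartheta\psi_0$, where
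\begin{equation}
\vartheta=\frac{n+2}{n+1}\left(\frac{m_0^2L^2}6\right)^{\frac1{n+2}}.
\end{equation}

To turn this into an error on a charge, let $\chi(r)$ be the spherical mean of $\psi-u$ about a body of radius $R$. The mean value theorem on $[2R,4R]$ gives a radius where $|r^2\chi'|\le4\vartheta\psi_0R$. Between that radius and the orbit, $r^2\chi'$ changes by the integral of $r^2J$. Since $\psi\ge10^{-3}\psi_0$ there, the relative change is at most about $10^7(m_0R)^2$ for GRAIL. It is about $10^2(m_0R)^2$ for LAGEOS, where $\psi\ge0.4\psi_0$. Both are negligible, so the fractional error on the charge is at most $4\vartheta$.

For the mass ratio we take $L=10^9$~m. With $n\lesssim1$ and $m_0^{-1}\ge40$~AU, the error is at most $1\%$. The other two tests need only $L=4R_E$, and $m_0^{-1}\ge10^{10}$~m gives at most $6\%$. The rounding in Eq.~\eqref{main} absorbs these errors.

\noindent\textit{Forces. }Only matter outside $K$ sources $u$. The field of a body is therefore $-2\bm$ times the (positive) Newtonian potential of this matter, of mass $m_{\text{sh}}$, and
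\begin{equation}
q=2\bm Gm_{\text{sh}}\,.
\end{equation}
The force density $-\bm\rho\nabla u$ acts on the same matter, and the self-force cancels in pairs. The acceleration in an external field is then $-(\epsilon/2)\nabla u_{\text{ext}}$, up to corrections in the ratio of size to separation. This gives Eq.~\eqref{Gab}.

\noindent\textit{Charge and capacitance. }Place one body in ambient fields $\psi_1<\psi_2$. By comparison, $v=u_2-u_1\ge0$ and $K_2\subset K_1$. Also, $v=0$ on $K_2$ and
\begin{equation}
\nabla^2v=8\pi G\bm\rho\,\mathbf 1_{K_1\setminus K_2}\,.
\end{equation}
Let $H_K=1-\capa K/r+\dots$ be harmonic outside $K$ and zero on $K$. Since $v$ is harmonic outside $K_1$ and subharmonic outside $K_2$,
\begin{equation}
H_{K_1}\le\frac v{\psi_2-\psi_1}\le H_{K_2}\,.
\end{equation}
The $1/r$ terms then give
\begin{equation}
\capa K_2\le\frac{q_2-q_1}{\psi_2-\psi_1}\le\capa K_1\,.
\label{slopes}
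\end{equation}
Thus $q(\loc)$ is nondecreasing and concave, and Eq.~\eqref{cap} holds wherever $q$ is differentiable. As $q(0)=0$, we also have $q\ge\loc\capa K$.

If $\loc>2\bm U$, the linear solution is positive everywhere, so $K$ is empty and $\epsilon=2\bm$. Concavity between $0$ and $2\bm U$ then gives Eq.~\eqref{epsmin}.

For a uniform ball, the solution in $R_c<r<R_b$ is
\begin{equation}
u=\frac{4\pi G\bm\rho_b}3\left(r^2+\frac{2R_c^3}r-3R_c^2\right).
\end{equation}
Matching to $\loc-q/r$ gives Eq.~\eqref{Rc}. By comparison, any body containing this ball has a larger core, so $\capa K\ge R_c$.

Finally, at fixed mass and maximum density $\rho_{\max}$, the potential at a point is largest when all the mass is packed around it. Hence
\begin{equation}
U\le\frac32Gm\left(\frac{4\pi\rho_{\max}}{3m}\right)^{1/3}.
\end{equation}
We use $G=7.43\times10^{-28}\,\text{m\,kg}^{-1}$. For GRAIL, $m\le310$~kg and $\rho_{\max}=2\times10^4\,\text{kg\,m}^{-3}$ give $U_G\le2.3\times10^{-24}$. For LAGEOS, $m\le407$~kg and $\rho_{\max}=9000\,\text{kg\,m}^{-3}$ give $U_L\le2.1\times10^{-24}$.

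\noindent\textit{\textbf{Solar-System tests. }}We first explain Table~\ref{data} and then derive the three lines of Eq.~\eqref{main}.

\noindent\textit{Data. }The LAGEOS value $398600.4415$ of Ref.~\cite{Ries} refers to Terrestrial Time. We multiply it by $1-1.4808\times10^{-8}$ to convert to the barycentric time scale of the ephemerides~\cite{IERS}.

Two independent analyses of the GRAIL primary mission give $4902.80031$~\cite{Konopliv} and $4902.79981$~\cite{Lemoine}. We adopt their midpoint, with half their difference as the standard deviation. The later full-mission value $4902.80012$~\cite{Goossens} lies well within this interval. Time-scale conventions shift $\mathcal M_M$ by only $7\times10^{-5}$.

The ratio $\mu$ is the value adopted by the IAU in 2009~\cite{PS}, and it predates GRAIL. In ephemeris fits it is determined by the planetary data~\cite{Viswanathan}.

For $\mathcal M_{EM}$ we take Solution I of Ref.~\cite{Pavlov}, where this parameter is fitted to LLR. Formal errors on it can be optimistic, so we assign the much older LLR uncertainty of $0.004$~\cite{Dickey}. This covers the lower DE405 value $403503.2335$~\cite{LiZhao}. A higher $\mathcal M_{EM}$ would only strengthen our bound.

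\noindent\textit{Mass ratio. }Let $10^{-3}\le\bm\le30$ and $s\ge4\times10^{-18}$, so that $\psi_0/\bm\ge4.4\times10^{-21}$. The Earth lowers the field at the Moon by less than $2\%$.

The Moon lies within a sphere of radius $R_+=1748$~km. By comparison, the field at GRAIL is at least $0.98\psi_0(1-R_+/r)$. This exceeds $2\bm U_G$ more than $2$~km above that sphere, that is, above an altitude of $13$~km. The primary mission flew higher, at $55$~km on average, so GRAIL is unscreened. The scalar potential it feels is harmonic and is absorbed in the fitted gravity field, with monopole shift $\delta_M=\bm\epsilon_M$.

The Moon contains a ball with $R_b=1728$~km and $\rho_b=2000\,\text{kg\,m}^{-3}$. Using $q\ge\loc R_c$ and $GM_M=5.455\times10^{-5}$~m, we obtain
\begin{equation}
\delta_M\ge3.10\times10^{10}\,s\sqrt{1-x}\,,\quad x\equiv\frac s{5.5\times10^{-11}\bm^2}\,.
\end{equation}
Whether or not LAGEOS is screened, $\epsilon_{\text{sc}}\le2\bm$. Allowing $2\%$ for the atmosphere gives
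\begin{equation}
\delta_E\le1.02\,s/\Phi_E\le1.5\times10^9\,s\,.
\end{equation}
Equation~\eqref{DRlim} is therefore violated whenever
\begin{multline}
3.10\times10^{10}s\sqrt{1-x}-1.5\times10^9s\\
>1.1\times10^{-7}\left(1+1.5\times10^9s\right).
\end{multline}
At $s=4\times10^{-18}$ we have $x\le0.073$, and the left side is at least $1.13\times10^{-7}$, so the inequality holds. It also holds at $x=3/4$, where the left side is $1.4\times10^{10}s$ and $s\ge4\times10^{-17}$. The difference of the two sides is concave in $s$, so the whole interval between these points is excluded. This proves Eq.~\eqref{mainA} and the upper end quoted after it.

The Earth's scalar gradient at the Moon is only about $10^{-4}$ of the monopole signal. The offset of the Moon's center of figure adds a dipole of relative size $10^{-3}$. We neglect both.

\noindent\textit{Total mass. }Let $\bm\ge30$. Given the Cassini limit, $\epsilon_M/\epsilon_{\text{sc}}<10^{-3}$, so the last term of Eq.~\eqref{DS} is negligible against $\delta_E$. Since $\delta_M\ge0$, Eq.~\eqref{DSlim} implies $\delta_E<1.95\times10^{-8}$.

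Near this limit the Earth's field is $\psi_0(1-R/r)$, with $R_E\le R\le R_E+1000$~km (see the last section). For the LAGEOS radius $a=12270$~km, this range gives $(R/R_E)(1-R/a)\ge0.46$. Using Eq.~\eqref{epsmin} and allowing for the Moon's $0.5\%$ reduction of the field, we find
\begin{equation}
\delta_E\ge\min\left(\frac{0.99\,s}{\Phi_E},\ \frac{0.45\,\psi_0^2}{2U_L\Phi_E}\right).
\end{equation}
Moreover, $\delta_E$ is nondecreasing in $\psi_0$. Including the finite-range error, either $s<1.5\times10^{-17}$ or $\psi_0<1.2\times10^{-20}$. This is Eq.~\eqref{mainB}.

\noindent\textit{LAGEOS-2. }Set $y=1/r$, so that $\loc=\psi_0-q_Ey$. The satellite moves in the extra potential per unit mass
\begin{equation}
W(y)=\frac1{2Gm}\int_0^{\loc}q(\psi)\,d\psi\,.
\end{equation}
By Eq.~\eqref{cap}, $W''(y)=q_E^2\capa K/(2Gm)$.

Let $\ell$ be the specific angular momentum and $f$ the true anomaly. The Binet equation reads
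\begin{equation}
\frac{d^2y}{df^2}+y=\frac{GM_E-W'(y)}{\ell^2}\,.
\end{equation}
Perturbing about $y=(1+e\cos f)/p$ and integrating by parts gives the shift per orbit
\begin{align}
\Delta\omega_\phi&=-\frac p{e\ell^2}\int_0^{2\pi}W'\cos f\,df\nonumber\\
&=-\frac1{\ell^2}\int_0^{2\pi}W''\sin^2\!f\,df\,.
\end{align}
Dividing by $\Delta\omega_{\text{GR}}=6\pi(GM_E)^2/\ell^2$ and setting $q_E=\psi_0R_E$ yields Eq.~\eqref{prec}, with weight $\sin^2\!f/\pi$. The omitted term $J$ changes $W''$ by a fraction of order $10(m_0a)^2$.

With $m=405.38$~kg, Eq.~\eqref{preclim} becomes
\begin{equation}
\psi_0^2\,\langle\capa K\rangle<9.1\times10^{-44}\,\text m\,.
\label{capbound}
\end{equation}
LAGEOS-2 is an aluminum sphere of radius $0.30$~m with a brass center~\cite{Visco}. To stay below the retroreflector cavities, we take $R_b=0.25$~m and $\rho_b=2700\,\text{kg\,m}^{-3}$. Along the orbit $\loc\le0.5\psi_0$, so
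\begin{equation}
R_c^2\ge R_b^2\left(1-\frac{\psi_0}{3.15\times10^{-24}\bm}\right).
\end{equation}

Now let $\bm\ge5000$. Equation~\eqref{mainB} then implies $\psi_0<2.4\times10^{-24}\bm$, so $R_c\ge0.12$~m. Equation~\eqref{capbound} gives $\psi_0<10^{-21}$, which in turn raises the core radius to $R_c\ge0.24$~m. A second use of Eq.~\eqref{capbound} gives $\psi_0<6.2\times10^{-22}$. Finite range, residual gas and the Moon together add at most $8\%$, and Eq.~\eqref{mainC} follows.

\noindent\textit{Comparison with previous work. }In Ref.~\cite{FGBL}, $\gamma-1=-2s/\Phi_E$. The fractional shift in geodetic and pericenter precession is therefore $4s/(3\Phi_E)$. The tolerances used there give $s<1.5\times10^{-12}$ for Gravity Probe B and $s<1.1\times10^{-12}$ for LAGEOS-2. The Sagnac shift is $4sR_E/R_{\text{orb}}$, which gives $s<2.7\times10^{-16}$ at $10^{-15}$ and $s<2.7\times10^{-20}$ at $10^{-19}$.

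For LLR, Eq.~\eqref{Gab} gives the Earth--Moon differential acceleration toward the Sun,
\begin{equation}
\frac{\Delta a}a=-\frac{\psi_0^2}{2\Phi_\odot}\left(\frac1{\Phi_M}-\frac1{\Phi_E}\right)=-7.2\times10^{15}\,\psi_0^2\,.
\end{equation}
The measurement $(-3\pm5)\times10^{-14}$~\cite{HM} then implies $\psi_0<4.3\times10^{-15}$.

Reference~\cite{Morris} quotes $\delta_E<10^{-5}$--$10^{-8}$. Even if the stronger figure applied, it would give $s<7\times10^{-18}$, which does not reach the corner of Eq.~\eqref{window}.

\noindent\textit{\textbf{Modeling the Earth's atmosphere. }}In spherical symmetry, $R=q_E/\psi_0$ is the harmonic mean radius of the unscreened matter. That matter has column density
\begin{equation}
\frac{\psi_0}{8\pi G\bm R}\simeq8\times10^{18}\,\frac{\psi_0}{\bm}\ \text{kg\,m}^{-2}.
\end{equation}
In the mass-ratio test the column is at least $0.03\,\text{kg\,m}^{-2}$. The screening surface then lies below about $90$~km, and $R\le1.02R_E$. At the limits \eqref{mainB} and \eqref{mainC}, the column lies between $5\times10^{-8}$ and $0.2\,\text{kg\,m}^{-2}$. The surface is then in the upper atmosphere, below $1000$~km.

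A larger $R$ increases $q_E$ and lowers $\loc$, and both changes strengthen Eq.~\eqref{mainC}. Gas along the orbit adds to $W''$ with the same sign. Gas beyond the orbit lowers the field by $8\pi G\bm\int\rho\,r\,dr$. For a plasmasphere with $\rho\lesssim10^{-17}\,\text{kg\,m}^{-3}$ out to $4R_E$, this is at most $6\times10^{-29}\bm$. It is below $1\%$ of our limit for $\bm\le10^5$.

Finally, the screening surface departs from a sphere at the percent level. Its even multipoles change Eq.~\eqref{prec} by a similar fraction, and its odd multipoles produce periodic rather than secular perturbations.

\end{document}
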